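\documentclass[10pt]{article}
\usepackage[textwidth=140mm,textheight=215mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
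\newcommand{\cO}{\mathcal O}
\newcommand{\T}{^{\mathsf T}}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\title{The classification of linear rank-\(k\) preservers\\ over algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the linear maps \(\M_{m,n}\to\M_{p,q}\) that send all matrices of rank \(k\) to matrices of rank \(k\), for every \(k\), all sizes, and every algebraically closed field. Such a map is standard, a compression, or a projected exterior product bordered by at most one row or column. The last type occurs only on sources of size \(k\times k\), \(k\times(k+1)\) and \((k+1)\times k\). Huang obtained the classification for \(k\le4\) over \(\C\) from the known lists of primitive spaces of small rank. Our proof needs no such list. It rests on the fact that the rank-drop locus of any space of upper rank \(r\), other than a compression, contains a hypersurface of a linear subspace of codimension at most \(r\). As an application, for every even \(k\ge4\), each linear map \(\M_k\to\Alt_{k+1}\) has rank less than \(k\) at some invertible matrix. This answers a question of Huang.
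\end{abstract}

\section{Introduction}
Let \(\F\) be an algebraically closed field of any characteristic. Write \(\M_{m,n}\) for the space of \(m\times n\) matrices over \(\F\), and \(\M_n=\M_{n,n}\). For \(1\le k\le\min(m,n)\), a linear map \(\phi:\M_{m,n}\to\M_{p,q}\) \emph{preserves rank \(k\)} if \(\rk X=k\) implies \(\rk\phi(X)=k\). The purpose of this paper is to determine these maps with no restriction on \(k,m,n,p,q\).

Call a surjection \(T:\bigwedge^2\F^{r+1}\to\F^d\) \emph{admissible} if it kills no nonzero decomposable bivector. The associated \emph{projected exterior product} is the linear matrix
\[
 \omega_T(z):\F^{r+1}\to\F^d,\qquad y\longmapsto T(z\wedge y).
\]
It has rank \(r\) at every nonzero \(z\in\F^{r+1}\).

\begin{theorem}[Classification of rank-\(k\) preservers]\label{thm:main}
The map \(\phi\) preserves rank \(k\) if and only if it takes one of the following forms after transposing the input or the output if necessary, changing the output bases, and deleting zero rows and columns. All blocks are linear in \(X\), and \(T\) is admissible.
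\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\phi(X)=X\).
\item \(\phi(X)=\begin{pmatrix}A(X)&B(X)\\ C(X)&0\end{pmatrix}\), where \(A\) has size \(s\times(k-s)\) with \(0\le s\le k\), and \(\rk B(X)=s\), \(\rk C(X)=k-s\) whenever \(\rk X=k\).
\item \(k\ge2\), \((m,n)\) is \((k,k)\) or \((k+1,k)\), and \(\phi(X)=\omega_T(\Gamma(X))\) for a linear surjection \(\Gamma:\M_{m,n}\to\F^{k+1}\) that kills no matrix of rank \(k\).
\item \(k\ge3\), \(m=n=k\), and for a fixed nonzero \(v\in\F^k\),
\[
 \phi(X)=\begin{pmatrix}h(X)&f(X)\\ \omega_T(Xv)&0\end{pmatrix}
 \quad\text{or}\quad
 \phi(X)=\begin{pmatrix}h(X)&\omega_T(Xv)\\ f(X)&0\end{pmatrix}.
\]
The blocks \(h,f\) fill one row in the first form and one column in the second. Every invertible \(X\) with \(f(X)=0\) satisfies \(h(X)Xv\ne0\) in the first form and \(h(X)\notin\im\omega_T(Xv)\) in the second.
\end{enumerate}
\end{theorem}

The maps in (i) are the \emph{standard} maps \(MXN\) and \(MX\T N\) with \(M\) injective and \(N\) surjective. Those in (ii) are \emph{compressions}. By \cite[Proposition~5.2]{Huang}, the map \(\Gamma\) in (iii) is, in suitable coordinates and up to transposing the input, \(Xv\), or \((Xv,\ell(X))\) with \(\ell\) a linear form, or a \(2\times2\) block of a \(3\times3\) matrix.

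Beasley treated rank-\(k\) preserving endomorphisms of a complex matrix space \cite{Beasley}, and Li, Rodman and \v Semrl studied maps between spaces of different sizes \cite{LRS}. By a theorem of Loewy \cite{Loewy}, which Huang extended to all fields \cite{Huang}, a nonstandard preserver has \emph{upper rank} \(k\), meaning that \(k\) is the largest rank in its image. The Atkinson--Lloyd reduction \cite{AL} then attaches to it a primitive core. Huang \cite{Huang} characterized the preservers of the form \(\omega_T\circ\Gamma\), and proved Theorem~\ref{thm:main} for \(k\le3\) and, over \(\C\), for \(k=4\). His proof tests the primitive spaces listed by Atkinson \cite{Atkinson} and by Hang Huang and Landsberg \cite{HL} one at a time. For general \(k\) he showed that only (i) and (ii) occur when \(\max(m,n)>k\binom{k+1}2\). The next theorem identifies the cores in every rank.

\begin{theorem}[Constant rank on \(\GL_n\)]\label{thm:GL}
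Let \(\psi:\M_n\to\M_{p,q}\) be a linear map with primitive image. Suppose that \(\rk\psi(X)=r\) for all \(X\in\GL_n\), where \(1\le r\le n\). Then \(r\ge\max(2,n-1)\). Up to equivalence and transposition of the output, \(\psi=\omega_T\circ\Gamma\), where \(T\) is admissible and \(\Gamma:\M_n\to\F^{r+1}\) is a linear surjection that kills no invertible matrix.
\end{theorem}

Maps that factor through \(X\mapsto Xv\) correspond to \(n\)-dimensional spaces of constant rank \(r\le n\). In characteristic zero this special case follows from the classification of uniform vector bundles of rank at most \(n\) on \(\PP^{n-1}\), completed by Ellia and Ballico \cite{Ellia,Ballico}. See \cite{EH,EM} for the connection with bundles and \cite{DGZ} for a recent splitting theorem. In our setting the rank may drop in codimension two, and the associated sheaf may be singular. The following theorem gives the necessary control of the rank-drop locus.

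\begin{theorem}\label{thm:drop}
Let \(S\) be a linear space of matrices of upper rank \(r\) that is not a compression. There are a subspace \(L\subseteq S\) of codimension at most \(r\) and a nonconstant form on \(L\) of degree at most \(r\) all of whose zeros have rank less than \(r\).
\end{theorem}

We prove Theorem~\ref{thm:drop} in Section~\ref{sec:drop}. For a preserver, its form yields a factor of the determinant on a linear section, and Section~\ref{sec:det} bounds the codimension of such a section. This restricts the source to three sizes. For these we study the reflexive sheaf of Eisenbud and Harris \cite{EH}. Section~\ref{sec:sheaf} relates its singularities to the vanishing order of the minors, and Section~\ref{sec:GL} excludes singularities of small codimension and completes the classification. Section~\ref{sec:apps} answers the Pfaffian question of \cite{Huang}. It also lowers the bound \(k\binom{k+1}2\) to \(2k-1\) over every field with more than \(k\) elements.

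\section{Rank-drop loci}\label{sec:drop}
Let \(\psi:S\to\Hom(V,W)\) be a linear map of upper rank \(r\), with all spaces finite-dimensional, and put
\[
 Z=\{X\in S:\rk\psi(X)<r\}.
\]
Codimensions of cones are taken in the ambient vector space. The map is a \emph{compression} if \(\psi(S)V'\subseteq W'\) for subspaces with \(\codim V'+\dim W'=r\). In that case \(\ker\psi(X)\subseteq V'\) and \(W'\subseteq\im\psi(X)\) for all \(X\notin Z\).

For \(r>0\), the map and its image are \emph{primitive} if, as \(X\) runs through \(S\setminus Z\), the kernels of \(\psi(X)\) span \(V\) and have zero intersection, and the images span \(W\) and have zero intersection. This restates the definition in \cite{AL,Huang}. A primitive map is not a compression.

We use the Flanders--Atkinson inclusion \cite{Flanders,Atkinson}
\begin{equation}\label{eq:tangent}
 \psi(S)\ker\psi(X)\subseteq\im\psi(X)\qquad(X\notin Z).
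\end{equation}
It expresses the vanishing of the coefficient of \(t\) in the \((r+1)\)-minors of \(\psi(X+tY)\), and holds over any field with more than \(r\) elements.

For \(v\in V\), put \(S_v=\{Y:\psi(Y)v=0\}\), and let
\[
 \psi_v:S_v\to\Hom(V,W/\psi(S)v)
\]
be the induced map. Then \(\codim S_v=\dim\psi(S)v\), and \eqref{eq:tangent} gives
\begin{equation}\label{eq:step}
 \rk\psi_v(X)=r-\codim S_v\qquad(X\in S_v\setminus Z).
\end{equation}
If \(S_v\not\subseteq Z\), this is the upper rank of \(\psi_v\), by density.

\begin{lemma}\label{lem:chain}
For each \(X\notin Z\) there are an integer \(\rho\le r\) and subspaces \(L\subseteq S\), \(V'\subseteq V\), \(W'\subseteq W\) such that
\[
 X\in L,\qquad \psi(L)V'\subseteq W',\qquad \codim L=\dim W'=\rho,\qquad \codim V'=r-\rho .
\]
\end{lemma}
\begin{proof}
If \(\psi(S)\) kills \(\ker\psi(X)\), take \(L=S\), \(V'=\ker\psi(X)\) and \(W'=0\). Otherwise choose \(v\in\ker\psi(X)\) with \(\psi(S)v\ne0\). By \eqref{eq:step}, induction on \(r\) applies to \(\psi_v\) at \(X\). Keep the resulting \(L\) and \(V'\), and replace the third subspace by its preimage in \(W\).
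\end{proof}

For \(Y\in L\), let \(B(Y):V'\to W'\) and \(C(Y):V/V'\to W/W'\) be the maps induced by \(\psi(Y)\). Then \(Y\notin Z\) exactly when \(B(Y)\) is surjective and \(C(Y)\) is injective. In that case
\begin{equation}\label{eq:BC}
 \ker\psi(Y)=\ker B(Y),\qquad \im\psi(Y)/W'=\im C(Y).
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Suppose that \(\psi\) is not a compression, and let \(L\) be as in Lemma~\ref{lem:chain}. If \(Z\) contains no hypersurface of \(L\), then there is an irreducible variety \(\Theta\) of codimension two in \(L\) with the following property. Each point of \(\Theta\) lies in a linear subspace of \(Z\cap L\) whose codimension in \(S\) is at most \(r+1\).
\end{proposition}
\begin{proof}
Suppose first that \(C\) is injective outside a set of codimension at least three in \(L\). Let \(R\) be the graded coordinate ring of \(L\), and put
\[
 Q=\operatorname{coker}\bigl(C:(V/V')\otimes R(-1)\to(W/W')\otimes R\bigr).
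\]
This module has projective dimension at most one and is free in codimension two, so it is reflexive.

Fix \(Y\in S\), and let \(D:V'\to W/W'\) be induced by \(\psi(Y)\). By \eqref{eq:tangent} and \eqref{eq:BC}, \(D\) maps \(\ker B(X)\) into \(\im C(X)\) for all \(X\in L\setminus Z\). Since \(Q\) is torsion-free, the map \(V'\otimes R\to Q\) defined by \(D\) factors through the image of \(B:V'\otimes R\to W'\otimes R(1)\). Now \(B\) is surjective in codimension one and \(Q\) is reflexive. The factored map therefore extends to a graded map \(W'\otimes R(1)\to Q\). The extension is zero, because its source is generated in degree \(-1\) and \(Q_{-1}=0\). As \(Q_0=W/W'\), we get \(D=0\). Thus \(\psi(S)V'\subseteq W'\), contrary to the hypothesis.

Hence the locus where \(C\) is not injective has a component \(\Theta\) of codimension two. Take an irreducible component of
\[
 \{(Y,[w])\in\Theta\times\PP(V/V'):C(Y)w=0\}
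\]
that maps onto \(\Theta\). Each of its nonempty fibers over \(\PP(V/V')\) has dimension at least
\[
 (\dim L-2)-(r-\rho-1)=\dim S-r-1 .
\]
The fiber over \([w]\) lies in the linear subspace \(\{Y\in L:C(Y)w=0\}\) of \(Z\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
Take \(L\) from Lemma~\ref{lem:chain}. If \(Z\) contains an irreducible hypersurface of \(L\), its equation divides a nonzero \(r\)-minor, and we are done. Otherwise \(Z\) contains a linear subspace of codimension at most \(r+1\). This is a hyperplane in a subspace of codimension at most \(r\).
\end{proof}

\section{Linear sections of the determinant}\label{sec:det}
A subspace of \(\M_n\) is \emph{singular} if it contains no invertible matrix. For \(v\ne0\), put \(K_v=\{X\in\M_n:Xv=0\}\). Two different spaces among the \(K_v\) and their transposes meet in codimension at least \(2n-1\). We need the following consequences of the theorems of Dieudonn\'e, Flanders, and Atkinson and Lloyd \cite{Flanders,ALLarge}. See \cite[Theorems~1.1 and~1.3]{Large} for arbitrary fields.

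\begin{lemma}\label{lem:singular}
A singular subspace of \(\M_n\) has codimension at least \(n\), with equality only for the spaces \(K_v\) and \(K_v\T\). If \(n\ge4\), a singular subspace of codimension at most \(n+1\) lies in exactly one of these spaces.
\end{lemma}

Eisenbud showed that the determinant stays irreducible on subspaces of codimension at most \(n-2\) \cite{Eisenbud}. We need a bound that depends on the degree of a factor. The use of Borel's fixed point theorem follows Draisma, Kraft and Kuttler \cite{DKK}.

\begin{lemma}\label{lem:factor}
Let \(L\subseteq\M_n\) be a subspace containing an invertible matrix. If \(\det|_L\) has a factor of degree \(d\), then \(\codim L\ge d(n-d)\).
\end{lemma}
\begin{proof}
We may assume \(I\in L\). Consider all subspaces of the same dimension that contain \(I\) and on which the determinant has a factor of degree \(d\). They form a projective variety, because multiplication of forms is a proper map of projective bundles. This variety is invariant under conjugation. By Borel's theorem we may therefore assume that \(L\) is invariant under conjugation by invertible upper triangular matrices.

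Then \(L\) is spanned by diagonal matrices and matrix units. For \(i<j\) it is stable under \(Y\mapsto[E_{ij},Y]\) and \(Y\mapsto E_{ij}YE_{ij}\). It follows that, for \(i\le l<j\),
\[
 E_{ji}\in L\ \Longrightarrow\ E_{l+1,l}\in L\ \Longrightarrow\ E_{ij}\in L .
\]
Cut \(\{1,\dots,n\}\) into intervals after each \(l\) with \(E_{l+1,l}\notin L\). The space \(L\) is block upper triangular for this partition. In a diagonal block of size \(s\ge2\), it contains the subdiagonal units and the upper right unit. On their span with \(I\), the determinant of the block is the irreducible form \(t^s\pm x_1\cdots x_s\). Thus the determinant of every diagonal block is irreducible on \(L\), and \(d\) is a sum of block sizes. At least \(d(n-d)\) entries then lie below the diagonal blocks.
\end{proof}

\begin{proposition}\label{prop:size}
Let \(m\ge n\ge k\). Suppose that a primitive map \(\psi\) on \(\M_{m,n}\) has upper rank \(r\le k\) and attains it at every matrix of rank \(k\). Then \(m\le r+1\) and \(n=k\).
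\end{proposition}
\begin{proof}
A space of upper rank one is a compression, so \(r\ge2\). If \(m\le r\), then \(m=n=k\). Assume \(r<m\), and take \(L\subseteq\M_{m,n}\) and a form \(g\) of degree \(d\le r\) from Theorem~\ref{thm:drop}. For \(Q\in\M_{m,n}\) of rank \(k\), put
\[
 L_Q=\{Y\in\M_m:YQ\in L\}.
\]
Its codimension is at most \(r<m\), so it contains an invertible matrix. The form \(g(YQ)\) has no invertible zero on \(L_Q\). Each of its irreducible factors therefore divides \(\det|_{L_Q}\). If one has degree \(d'\), then \(1\le d'\le d<m\), and Lemma~\ref{lem:factor} gives
\[
 m-1\le d'(m-d')\le\codim L_Q\le\codim L\le r\le m-1 .
\]
All these are equalities. It remains to exclude \(m=n=k+1\).

In that case identify linear forms with matrices by the trace pairing. The map \(A\mapsto QA\) is a bijection from \(L^\perp\) to \(L_Q^\perp\). Since \(d'\in\{1,m-1\}\), the form \(\det|_{L_Q}\) has a linear factor. By Lemma~\ref{lem:singular}, \(L_Q\) contains some \(K_v\) or \(K_v\T\), so the members of \(L_Q^\perp\) have rank at most one. Fix \(0\ne A\in L^\perp\). We have shown that \(\rk QA=1\) for every \(Q\) of rank \(k\). But \(Q\) can be chosen with \(QA=0\) if \(\rk A=1\), and with \(\rk QA\ge2\) if \(\rk A\ge2\).
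\end{proof}

\section{The sheaf of a primitive map}\label{sec:sheaf}
\subsection{The image and kernel degrees}
Let \(\psi:S\to\Hom(V,W)\) be primitive of upper rank \(r\), and let \(R\) be the coordinate ring of \(S\). The matrix of \(r\)-minors has rank one over the fraction field, so
\begin{equation}\label{eq:minors}
 {\textstyle\bigwedge^r}\psi=g\,\alpha\otimes\beta .
\end{equation}
Here \(g\) is a form, and \(\alpha\in\bigwedge^rW\otimes R\) and \(\beta\in\bigwedge^rV^*\otimes R\) are homogeneous vectors, each with coprime coordinates. They are the Pl\"ucker vectors of the image and of the annihilator of the kernel. Write \(a,b\) for their degrees and \(Z_\alpha,Z_\beta\) for their zero sets. Primitivity gives \(a,b\ge1\). Transposing the output exchanges \(\alpha\) and \(\beta\).

Throughout this section we assume \(\codim Z\ge2\). Then \(g\) is constant, \(a+b=r\), and \(Z=Z_\alpha\cup Z_\beta\). The case \(b=1\) goes back to \cite{EH}.

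\begin{lemma}\label{lem:linear}
If \(b=1\), then \(\dim V=r+1\) and \(\psi(X)y=T(\Gamma(X)\wedge y)\) for linear surjections \(\Gamma:S\to V\) and \(T:\bigwedge^2V\to W\).
\end{lemma}
\begin{proof}
Put \(q=\dim V\). The kernels lie in a linear subspace of the Grassmannian. So they lie in a common subspace of dimension \(q-r+1\), or contain a common subspace of dimension \(q-r-1\). They span \(V\) and \(r\ge2\), which excludes the first case. They have zero intersection, so \(q=r+1\). Thus \(\beta\) is a linear surjection \(\Gamma:S\to V\) with \(\psi(X)\Gamma(X)=0\). Polarization gives \(\psi(X)\Gamma(Y)=-\psi(Y)\Gamma(X)\). This expression depends only on \(\Gamma(X),\Gamma(Y)\) and is alternating. It defines \(T\), which is onto because the images span \(W\).
\end{proof}

Let
\[
 E=\{w\in W\otimes R(1):w\wedge\alpha=0\}.
\]
This reflexive graded module is the saturation of the image of \(\psi:V\otimes R\to W\otimes R(1)\). Let \(E'\) be the corresponding module for the transposed map, and let \(\cE,\cE'\) be their sheaves on \(\PP(S)\). Then \(c_1(\cE)=r-a=b\). We have \(E'\cong E^*(1)\), since these reflexive modules are canonically isomorphic outside \(Z\). An element of \(E_{-1}\) is a constant vector lying in all images of rank \(r\). Hence primitivity gives
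\begin{equation}\label{eq:nosections}
 E_{-1}=H^0(\cE(-1))=0,\qquad E'_{-1}=H^0(\cE'(-1))=0 .
\end{equation}
In particular \(E\) is not free, since a summand \(R(j)\) would satisfy both \(j\le0\) and \(j\ge1\). Its nonfree locus \(\Sing E\subseteq S\) is therefore a nonempty cone. It has codimension at least three by reflexivity. Outside \(Z_\alpha\), the module \(E\) is a subbundle of a trivial bundle, so \(\Sing E\subseteq Z_\alpha\).

\subsection{Multiplicity along the singular locus}
The next lemma is a case of a height bound of Faltings \cite{Faltings,EHU}. We include a proof.

\begin{lemma}\label{lem:faltings}
Let \(A\) be a power series ring in \(s\) variables over an algebraically closed field. Suppose that \(N=A^\mu/K\) is torsion-free and locally free on the punctured spectrum, but is not free. Then \(s\le\mu\).
\end{lemma}
\begin{proof}
The fibers \(K(x)\) define a morphism from the punctured spectrum to a Grassmannian. Let \(G\) be the closure of its graph. If the closed fiber of \(G\) were finite, then \(G\to\operatorname{Spec}A\) would be finite and birational, hence an isomorphism. The saturated submodule \(K\) would then be a direct summand. So the closed fiber contains two different subspaces. Choose a vector \(v_0\) in the first and a covector \(\lambda_0\) killing the second, with \(\lambda_0(v_0)\ne0\).

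In \(\operatorname{Spec}A\times\mathbb A^\mu\times\mathbb A^\mu\), take the closures of the loci \(v\in K(x)\) and \(\lambda\in K(x)^\perp\) over the punctured spectrum. They are irreducible, their codimensions add up to \(\mu\), and both contain \((0,v_0,\lambda_0)\). By Serre's height inequality, a component of their intersection through this point has codimension at most \(\mu\). Where \(\lambda(v)\ne0\), the intersection lies in the closed fiber, whose codimension is \(s\).
\end{proof}

\begin{proposition}\label{prop:mult}
Let \(\Sigma\) be an irreducible component of \(\Sing E\), of codimension \(c\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every \(r\)-minor of \(\psi\) vanishes to order at least \(c-1\) along \(\Sigma\). In particular \(c\le r+1\).
\item If \(c\ge r\), then \(\Sigma\) is a linear subspace, \(\psi(\Sigma)=0\), and the sheaf of the induced map on \(S/\Sigma\) is locally free on \(\PP(S/\Sigma)\).
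\end{enumerate}
\end{proposition}
\begin{proof}
(a) Localize at the generic point of \(\Sigma\), complete, and extend the coefficient field to an algebraically closed field \(\kappa\). We obtain \(A=\kappa[[x_1,\dots,x_c]]\). The module \(E_A\) is reflexive, nonfree, and locally free on the punctured spectrum. Let \(\theta\) be an \(r\times r\) submatrix of \(\psi\) whose determinant is nonzero, of order \(\mu\) in \(A\). Projection to the rows of \(\theta\) gives inclusions
\[
 \theta A^r\subseteq E_A\subseteq A^r .
\]
Choose coordinates in which \(\det\theta(0,\dots,0,x_c)\) has order \(\mu\), and put \(A'=\kappa[[x_1,\dots,x_{c-1}]]\). By Weierstrass preparation, \(A/(\det\theta)\) is finite and free over \(A'\). The reduction of \(A^r/\theta A^r\) modulo \(x_1,\dots,x_{c-1}\) has length \(\mu\). Hence \(N=A^r/E_A\) is generated by \(\mu\) elements over \(A'\).

At a nonmaximal prime of its support, \(N\) has projective dimension one over \(A\), so it is maximal Cohen--Macaulay over \(A/(\det\theta)\). Thus \(N\) is locally free on the punctured spectrum of \(A'\). Also \(2\le\operatorname{depth}E_A\le c-1\), so \(1\le\operatorname{depth}N\le c-2\). Therefore \(N\) is torsion-free and nonfree over \(A'\). Lemma~\ref{lem:faltings} gives \(c-1\le\mu\).

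(b) By (a) and \eqref{eq:minors}, the orders of \(\alpha\) and \(\beta\) along \(\Sigma\) add up to at least \(a+b-1\). After transposing, we may assume that \(\alpha\) has order \(a\). A form of degree \(a\) with multiplicity \(a\) at \(X\) is invariant under translation by \(X\). So \(\alpha\) is invariant under the linear span \(K\) of \(\Sigma\), and \(E\) is extended from a graded module \(\bar E\) on \(S/K\).

Consequently \(\Sing E\) is the preimage of the cone \(\Sing\bar E\). Its component \(\Sigma\) lies in \(K\), so \(\Sigma=K\) and \(\Sing\bar E=\{0\}\). By \eqref{eq:nosections}, \(\bar E\) vanishes in negative degrees, whence \(E_0=\bar E_0\). The columns of \(\psi\) belong to \(E_0\), so they vanish on \(K\).
\end{proof}

\subsection{The locally free case}
We identify Chern classes on projective space with integers. For a vector bundle \(\cG\) on a projective space of dimension at least two, put \(\cG'=\cG^\vee(1)\) and
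\[
 e(\cG)=c_2(\cG)-\binom{c_1(\cG)}2=\tfrac12c_1(\cG)-\operatorname{ch}_2(\cG).
\]
This number is additive in exact sequences, vanishes on \(\cO\) and \(\cO(1)\), and satisfies \(e(\cG')=e(\cG)\). If \(\cG\) is a quotient of a trivial bundle with kernel \(\cN\), then \(\cN^\vee\) is globally generated. In terms of \(c_i=c_i(\cG)\), this gives
\begin{equation}\label{eq:segre}
 c_2(\cN^\vee)=\binom{c_1+1}2-e(\cG)\ge0,\qquad
 c_3(\cN^\vee)=c_1^3-2c_1c_2+c_3\ge0 ,
\end{equation}
the second inequality in dimension at least three.

\begin{lemma}\label{lem:plane}
Let \(\cG\) be a bundle on \(\PP^2\) with \(\cG\) and \(\cG'\) globally generated, and put \(e=e(\cG)\). Then
\[
 h^1(\cG(-2))=-\chi(\cG(-2))=e,\qquad h^0(\cG(-1))\ge c_1(\cG)-e .
\]
If \(e\le2\), then \(H^1(\cG(j))=0\) for all \(j\ne-2\).
\end{lemma}
\begin{proof}
On every line, \(\cG\) is a sum of \(c_1(\cG)\) copies of \(\cO(1)\) and a trivial bundle. With Serre duality this gives \(h^0(\cG(-2))=h^2(\cG(-2))=0\), and Riemann--Roch gives the equalities. The inequality follows by restricting \(\cG(-1)\) to a line.

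For \(j\ge-1\), multiplication by any nonzero linear form maps \(H^1(\cG(j-1))\) onto \(H^1(\cG(j))\). A nonzero functional on \(H^1(\cG(-1))\) would thus embed the space of linear forms in \(H^1(\cG(-2))^*\), forcing \(e\ge3\). So for \(e\le2\) the groups vanish when \(j\ge-1\). For \(j\le-3\), use \(H^1(\cG(j))^*=H^1(\cG'(-4-j))\).
\end{proof}

\begin{lemma}\label{lem:constant}
Let \(\eta:S\to\Hom(V,W)\) be any linear map with rank \(r\) at every nonzero point, where \(\dim S\ge\max(r,3)\). The image bundle \(\cG\) of \(V\otimes\cO\to W\otimes\cO(1)\) on \(\PP(S)\) has \(e(\cG)\le1\).
\end{lemma}
\begin{proof}
We use induction on \(r\). Put \(b=c_1(\cG)\), \(a=r-b\) and \(e=e(\cG)\). After transposing, assume \(a\ge b\). If \(b\le1\), use \eqref{eq:segre}. If \(a=b=2\), then \(c_3(\cG)+c_3(\cG')=2e\). Adding the second inequality of \eqref{eq:segre} for \(\cG\) and for \(\cG'\) gives \(8-6e\ge0\).

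Now let \(a\ge3\) and \(b\ge2\), and divide \(V\) by the common kernel. If \(v\ne0\) and \(S_v\ne0\), then \(\eta_v\) has constant rank \(r-\codim S_v<r\), by \eqref{eq:step}. Its image bundle \(\cG_v\) fits into
\[
 0\to\eta(S)v\otimes\cO(1)\to\cG|_{\PP(S_v)}\to\cG_v\to0 .
\]
If \(\dim S_v\ge3\), induction gives \(e=e(\cG_v)\le1\). If \(\dim S_v=2\), then \(c_1(\cG_v)\ge0\) gives \(b\ge\dim S-2\ge r-2\), contrary to \(a\ge3\).

Suppose finally that \(\dim S_v\le1\) for all \(v\ne0\). The variety
\[
 P=\{([X],[v]):\eta(X)v=0\}
\]
is a projective bundle over \(\PP(S)\), of dimension \(\dim S+\dim V-r-2\). Its fibers over \(\PP(V)\) are the linear schemes \(\PP(S_v)\), each empty or a reduced point. So \(P\) embeds in \(\PP(V)\), with codimension at most one. Since \(\dim P\ge4\), the Grothendieck--Lefschetz theorem \cite[Ch.~IV, \S3]{Hartshorne} shows that \(\cO_{\PP(V)}(1)\) generates \(\operatorname{Pic}P\). The kernel bundle must then have rank one. It equals \(\cO(-b)\), so \(\cO(b)\) generates \(\operatorname{Pic}\PP(S)\). This contradicts \(b\ge2\).
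\end{proof}

We return to the primitive map \(\psi\). The lifting of sections below is the method of Horrocks's splitting criterion \cite[Ch.~I, \S2]{OSS}.

\begin{proposition}\label{prop:bundle}
If \(\cE\) is locally free and \(\codim Z\ge r\), then \(\min(a,b)=1\).
\end{proposition}
\begin{proof}
Suppose \(a,b\ge2\), so that \(r\ge4\). A general \(r\)-dimensional subspace of \(S\) meets \(Z\) only at zero. Lemma~\ref{lem:constant} gives \(e=e(\cE)\le1\). Inside its projectivization choose a plane \(\Pi\) and a three-space \(P\supset\Pi\). By Lemma~\ref{lem:plane}, both \(\cE_\Pi(-1)\) and \(\cE'_\Pi(-1)\) have nonzero sections.

The same lemma shows that \(H^1(\cE_P(j-1))\to H^1(\cE_P(j))\) is onto for \(j\ne-2\). These groups vanish for \(j\ll0\), hence for \(j\le-3\). The same holds for \(\cE'\). By Serre duality, the restriction sequence of \(\cE_P(-2)\) therefore gives
\[
 0\to H^1(\cE_P(-2))\to H^1(\cE_\Pi(-2))\to H^1(\cE'_P(-2))^*\to0 .
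\]
The middle term has dimension at most one. After transposing, we may assume that the left term vanishes. Then \(H^1(\cE_P(j))=0\) for all \(j\).

Ascend from \(P\) to \(\PP(S)\) through a flag of linear subspaces. At each step the maps between \(H^1\) of consecutive twists are onto, so all these groups vanish. Every section of \(\cE_\Pi(-1)\) thus extends to \(\PP(S)\), contradicting \eqref{eq:nosections}.
\end{proof}

\section{Primitive cores in every rank}\label{sec:GL}
Let \(\psi\) be as in Theorem~\ref{thm:GL}. Its upper rank is \(r\), and \(Z\) consists of singular matrices. The form \(g\) in \eqref{eq:minors} has degree less than \(n\) and no invertible zero. Since the determinant is irreducible, \(g\) is constant and Section~\ref{sec:sheaf} applies. In the next two subsections we assume
\begin{equation}\label{eq:ab}
 a\ge b\ge2
\end{equation}
and show that \(\codim\Sing E\ge n\). Note that \eqref{eq:ab} implies \(n\ge4\), \(a\le n-2\) and \(b\le n/2\).

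\subsection{Sources of size at least five}
\begin{lemma}\label{lem:hyperplane}
Assume \eqref{eq:ab} and \(n\ge5\). Let \(X\in\GL_n\), and let \(L\) be as in Lemma~\ref{lem:chain}. Then \(Z\) contains exactly one irreducible hypersurface of \(L\), and it is a hyperplane.
\end{lemma}
\begin{proof}
Suppose there is none. Then neither the coordinates of \(\beta|_L\) nor the maximal minors of \(B\) have a common factor. By \eqref{eq:BC} they define the same rational map, so \(\rho=b\). The variety \(\Theta\) of Proposition~\ref{prop:dichotomy} has codimension \(b+2\) in \(\M_n\). By Lemma~\ref{lem:singular} and irreducibility, after transposing the input if necessary,
\[
 \Theta\subseteq\bigcup_{[v]\in\mathcal V}(L\cap K_v),\qquad
 \mathcal V=\{[v]:\codim(L\cap K_v)\le n+1\}.
\]
The condition on \(v\) says that \(\dim(L^\perp\cap K_v^\perp)\ge b-1\). Here \(\dim L^\perp=b\), and different spaces \(K_v^\perp\) meet in zero. If \(\mathcal V\) has more than one point, then \(b=2\) and the intersections are distinct lines in \(L^\perp\). In that case \(\dim\mathcal V\le1\), and each \(L\cap K_v\) in the union has codimension \(n+1\). In either case the union has codimension at least \(n\). Hence \(n\le b+2\le n/2+2\), a contradiction.

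The equation of an irreducible hypersurface of \(L\) in \(Z\) divides \(\alpha|_L\) or \(\beta|_L\), so its degree is at most \(n-2\). It also divides \(\det|_L\). Since \(\codim L\le n<2(n-2)\), Lemma~\ref{lem:factor} shows that \(\det|_L\) has no factor of degree between \(2\) and \(n-2\). So the hypersurface is a hyperplane, and there cannot be two.
\end{proof}

\begin{lemma}\label{lem:base}
Assume \eqref{eq:ab} and \(n\ge5\). Then \(\codim Z_\alpha\ge n-1\).
\end{lemma}
\begin{proof}
For \(X\in\GL_n\), write \(L=\F X\oplus\Lambda\), where \(\Lambda\) is the hyperplane of Lemma~\ref{lem:hyperplane}. Let \(y\) be the coordinate along \(X\). By \eqref{eq:BC}, the images on \(L\) have a Pl\"ucker vector of degree \(r-\rho\). The coordinates of \(\alpha|_L\) therefore have a common factor of degree at least \(a-(r-\rho)\). By Lemma~\ref{lem:hyperplane} it is a power of \(y\). So \(\alpha\) has degree at most \(r-\rho\) on the affine space \(X+\Lambda\).

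The space \(\Lambda\) is singular of codimension \(\rho+1\), so \(\rho\in\{n-1,n\}\). Put \(\varepsilon=r-n+1\in\{0,1\}\). By Lemma~\ref{lem:singular}, one of the following statements, or its analogue for \(K_v\T\), holds at \(X\).
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For some \(v\), the vector \(\alpha\) has degree at most \(\varepsilon\) on \(X+K_v\).
\item For some \(v\) and some hyperplane \(\Lambda\) of \(K_v\), it is constant on \(X+\Lambda\).
\end{enumerate}
The parameters range over projective varieties, so each of the four statements is a closed condition on \(X\). One of them therefore holds at every \(X\in\M_n\). After transposing the input, it is (A) or (B). Let \(J\) be an irreducible component, mapping onto \(\M_n\), of the corresponding variety of pairs \((X,[v])\) or triples \((X,[v],\Lambda)\). Let \(J^\circ\) be its part over \(\GL_n\).

\emph{Case \textup{(A)}.} We have \(2(a-\varepsilon)>a\), because \(\varepsilon=1\) forces \(r=n\ge5\) and \(a\ge3\). For \((X,[v])\in J^\circ\), the restriction of \(\alpha\) to
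\[
 L=\F X\oplus K_v=\{Y:Yv\in\F Xv\}
\]
is divisible by \(y^{a-\varepsilon}\). Suppose that neither \([v]\) nor \([Xv]\) is constant on \(J^\circ\). Then we can choose two points with \([v]\ne[v']\) and \([Xv]\ne[X'v']\). The intersection \(L\cap L'\) of the two spaces contains an invertible matrix, and \(y,y'\) are independent on it. Thus \(\alpha|_{L\cap L'}\) is nonzero and divisible by \((yy')^{a-\varepsilon}\), which is impossible in degree \(a\). If \([Xv]\) is constant, then \([v]\) takes every value, and \(\alpha\) vanishes on every \(K_v\). This too is impossible, since \(a<n\).

So \([v]\) is constant, and \(\alpha\) is affine on each coset \(\{Y:Yv=w\}\). For \(w\ne0\), its zeros in this coset form an affine subspace, if there are any. They induce an affine space of singular maps \(\F^n/\F v\to\F^n/\F w\), whose linear span is also singular by homogeneity and density. By Lemma~\ref{lem:singular}, the zeros have codimension at least \(n-1\) in the coset. The coset with \(w=0\) has codimension \(n\) in \(\M_n\). The bound follows.

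\emph{Case \textup{(B)}.} At a point of \(J^\circ\), the space \(L=\F X\oplus\Lambda\) has codimension \(n\), and \(\alpha|_L=y^a\alpha(X)\). We claim that the points \([v]\) occurring in \(J\) lie on a projective line. Otherwise choose three points of \(J^\circ\) with \(v,v',v''\) independent and with \(\alpha(X'),\alpha(X'')\) not proportional to \(\alpha(X)\). On \(L\cap L'\), the equation \(y^a\alpha(X)=(y')^a\alpha(X')\) forces \(y=y'=0\). Hence
\[
 L\cap L'\subseteq\Lambda\cap\Lambda'\subseteq K_v\cap K_{v'} .
\]
The left space has codimension at most \(2n\), and the right space has codimension \(2n\). So \(\Lambda\) contains \(K_v\cap K_{v'}\), and likewise \(K_v\cap K_{v''}\). These two spaces span \(K_v\), a contradiction.

Now let \(X\in Z_\alpha\), and choose \((X,[v],\Lambda)\in J\). Then \(X+\Lambda\subseteq Z_\alpha\), so \(\F X+\Lambda\) is singular. The uniqueness in Lemma~\ref{lem:singular} gives \(X\in K_v\). Thus \(Z_\alpha\) lies in the union of a one-parameter family of spaces \(K_v\).
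\end{proof}

\begin{proposition}\label{prop:five}
Assume \eqref{eq:ab} and \(n\ge5\). Then \(\codim\Sing E\ge n\).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:base}, it remains to exclude a component \(\Sigma\) of codimension \(n-1\). Its tangent space at a general point \(X\) contains an invertible matrix \(Y\), by Lemma~\ref{lem:singular}. Every local equation of \(\Sigma\) vanishes to order at least two at \(t=0\) on the line \(X+tY\). By Proposition~\ref{prop:mult}(a), every \(r\)-minor of \(\psi(X+tY)\) is divisible by \(t^{2(n-2)}\). Some such minor is nonzero, as \(\rk\psi(Y)=r\). Hence \(2(n-2)\le r\le n\), a contradiction.
\end{proof}

\subsection{Sources of size four}
Here we use Huang's degree obstruction \cite[Proposition~6.1]{Huang}. For the identity map of \(\M_4\), it says that a subvariety of codimension two or three in \(\PP(\M_4)\) consisting of singular matrices has even degree.

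\begin{proposition}\label{prop:four}
Assume \eqref{eq:ab} and \(n=4\). Then \(\codim\Sing E\ge4\).
\end{proposition}
\begin{proof}
We have \(r=4\) and \(a=b=2\). An irreducible subvariety of \(\PP(Z)\) of codimension two or three in \(\PP(\M_4)\) has even degree. If the degree were two, it would be a quadric in a linear space of codimension at most two, contrary to Lemma~\ref{lem:factor}. So the degree is at least four.

Suppose that \(Z_\beta\) has a component of codimension two. Two general combinations of the coordinates of \(\beta\) are coprime quadrics. By the degree bound they generate the ideal of that component, so they span all the coordinates. The kernels then move on a line of the Grassmannian and span a subspace of codimension \(r-1\) in \(V\). This contradicts primitivity. The same argument applies to \(\alpha\), so \(\codim Z\ge3\).

Restrict to a general \(\PP^3\), keeping the notation \(\cE,\cE'\). The restricted sheaves are reflexive, and duals and \(\mathcal Ext\) sheaves commute with this restriction \cite[\S1.1]{HuyLehn}. The rank drops at finitely many points. Choose a plane \(\Pi\) avoiding them, and put \(e=e(\cE_\Pi)\). By \eqref{eq:segre}, \(e\le3\).

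Let \(\lambda\) be the length of \(\mathcal Ext^1(\cE,\cO)\). It is a sum of positive multiples of the degrees of the codimension-three components of \(\Sing E\). If such a component exists, \(\lambda\) is even and at least four. Serre duality gives \(\chi(\cE(-3))=\lambda-\chi(\cE'(-2))\), and Lemma~\ref{lem:plane} gives \(\chi(\cE(-3))=\chi(\cE(-2))+e\). Hence
\begin{equation}\label{eq:length}
 \lambda=e+\chi(\cE(-2))+\chi(\cE'(-2)).
\end{equation}

Suppose \(e\le2\). By Lemma~\ref{lem:plane}, the map \(H^2(\cE(j-1))\to H^2(\cE(j))\) is injective for \(j\ge-1\), so \(H^2(\cE(-2))=0\). Also \(H^0(\cE(-2))=0\). Thus \(\chi(\cE(-2))\le0\), and likewise for \(\cE'\). This gives \(\lambda\le2\).

Suppose \(e=3\), and let \(\cN\) be the kernel of \(V\otimes\cO\to\cE\), a reflexive sheaf of some rank \(s\). The bundle \(\cN_\Pi^\vee\) is globally generated, with \(c_1=2\) and \(c_2=0\) by \eqref{eq:segre}. So \(s-1\) general sections are everywhere independent, and \(\cN_\Pi\cong\cO(-2)\oplus\cO^{s-1}\). As \(\cN\) is reflexive, \(H^1(\cN(j))=0\) for \(j\ll0\), and restriction to \(\Pi\) then gives this for all \(j\). The splitting on \(\Pi\) therefore lifts to a map \(\cO(-2)\oplus\cO^{s-1}\to\cN\). This is an injection of reflexive sheaves with equal ranks and first Chern classes, hence an isomorphism.

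The sheaf \((V\otimes\cO)/\cN\) now has depth at least two at closed points and agrees with \(\cE\) outside a finite set. So it equals \(\cE\), and \(\chi(\cE(-2))=-\chi(\cO(-4))=1\). The same holds for \(\cE'\), and \eqref{eq:length} gives \(\lambda=5\). In neither case is \(\lambda\) even and at least four.
\end{proof}

\subsection{Proofs of the classification theorems}
\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Transpose the output so that \(a\ge b\), and suppose \(b\ge2\). By Propositions~\ref{prop:five} and~\ref{prop:four}, a component \(\Sigma\) of \(\Sing E\) has codimension at least \(n\ge r\). By Proposition~\ref{prop:mult}, it is a linear subspace of \(\ker\psi\) of codimension at most \(n+1\). It is singular, so it lies in a unique space \(K\) of the form \(K_v\) or \(K_v\T\). For \(X\in Z\), the space \(\F X+\Sigma\) lies in \(Z\), and Lemma~\ref{lem:singular} gives \(X\in K\). Thus \(\codim Z\ge n\ge r\). Proposition~\ref{prop:bundle}, applied on \(\M_n/\Sigma\), contradicts \(b\ge2\).

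Hence \(b=1\), and Lemma~\ref{lem:linear} provides \(\Gamma\) and \(T\). The kernel of \(\Gamma\) is singular, so \(r+1\ge n\). Also \(r=a+b\ge2\). If \(T\) killed a nonzero bivector \(u\wedge w\), the rank would drop on \(\Gamma^{-1}(\F u+\F w)\). This subspace has codimension \(r-1<n\), contrary to Lemma~\ref{lem:singular}.
\end{proof}

We recall the reduction to the core from \cite[Theorems~3.5 and~4.1]{Huang}. It holds over any field if \(k=1\), and otherwise over any field with more than two elements. A rank-\(k\) preserver is standard or has, in suitable output bases, the form
\begin{equation}\label{eq:core}
 \phi(X)=\begin{pmatrix}*&*&*\\ *&\psi(X)&0\\ *&0&0\end{pmatrix}.
\end{equation}
The core \(\psi\) is empty, in which case we put \(r=0\), or primitive of upper rank \(r\). The heights of the first block row and the width of the first block column add up to \(k-r\). In particular \(\rk\psi(X)=r\) whenever \(\rk X=k\).

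\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each listed map preserves rank \(k\). For (iii) and (iv), this follows from \(\ker\omega_T(z)=\F z\) for \(z\ne0\).

Conversely, let \(\phi\) be a nonstandard preserver, written as in \eqref{eq:core}. If the core is empty, we have the block form in (ii). Such a matrix has rank \(k\) exactly when \(B\) and \(C\) have the stated ranks.

Otherwise transpose the input so that \(m\ge n\). Proposition~\ref{prop:size} gives \(n=k\) and \(m\le r+1\le k+1\). Let \(\pi:\M_m\to\M_{m,k}\) select the first \(k\) columns. It is surjective and sends \(\GL_m\) to matrices of rank \(k\), so Theorem~\ref{thm:GL} applies to \(\psi\circ\pi\). Since \(\omega_T\) is injective as a function of \(z\), the coefficient map factors through \(\pi\). Thus, up to equivalence and transposition, \(\psi=\omega_T\circ\Gamma\), where \(\Gamma:\M_{m,k}\to\F^{r+1}\) is onto and kills no matrix of rank \(k\).

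If \(r=k\), this is (iii). Otherwise \(r=k-1\ge2\) and \(m=k\). By Lemma~\ref{lem:singular}, we may then take \(\Gamma(X)=Xv\). The border in \eqref{eq:core} is one row or one column. It raises the rank to \(k\) exactly under the condition in (iv).
\end{proof}

\section{Applications and open questions}\label{sec:apps}
\subsection{Maps into alternating matrices}
Write \(\Alt_{k+1}\) for the space of alternating matrices of size \(k+1\). Huang proved the following statement for \(4\mid k\) and asked about \(k\equiv2\pmod4\), starting with \(k=6\) \cite[Corollary~6.2 and \S7.4]{Huang}.

\begin{corollary}
For every even \(k\ge4\) and every linear map \(\phi:\M_k\to\Alt_{k+1}\), there is an invertible \(X\) with \(\rk\phi(X)\le k-2\).
\end{corollary}
\begin{proof}
By Huang's result we may assume \(k\ge6\). If the assertion fails, then \(\phi\) preserves rank \(k\), and Theorem~\ref{thm:main} applies. Form (i) has outputs of rank one, which are not alternating. In (iii) and (iv), an admissible \(T\) on \(\bigwedge^2\F^{r+1}\) has rank at least \(2r-1\), because its projective kernel misses a Grassmannian of dimension \(2r-2\). This is impossible, as \(2r-1\ge2k-3>k+1\).

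In (ii), with zero rows and columns retained, \(B\) has \(s+1\) columns and \(C\) has \(k+1-s\) rows. No row of \(B\) and no column of \(C\) vanishes at an invertible matrix. If \(0<s<k\), Lemma~\ref{lem:singular} gives \(s+1\ge k\) and \(k+1-s\ge k\), a contradiction. If \(s\in\{0,k\}\), the alternating matrices \(\phi(X)\) have a common kernel vector. Their Pfaffian on the quotient is a form of degree \(k/2\) with no invertible zero. This contradicts the irreducibility of the determinant.
\end{proof}

\subsection{Other fields}
In this subsection \(\F\) need not be algebraically closed.

\begin{proposition}\label{prop:fields}
If \(|\F|>k\) and \(\max(m,n)\ge2k\), every rank-\(k\) preserver on \(\M_{m,n}\) is standard or a compression.
\end{proposition}
\begin{proof}
Suppose that the core \(\psi\) in \eqref{eq:core} is primitive, and put \(S=\M_{m,n}\). Choose a nonzero covector \(u\) killing the image of some value of rank \(r\). By primitivity there is a vector \(v\), in the kernel of some value of rank \(r\), with \(u\psi(S)v\ne0\). By \eqref{eq:tangent} and its transpose, each of the equations \(\psi(Y)v=0\) and \(u\psi(Y)=0\) imposes at most \(r\) linear conditions. They share the nontrivial condition \(u\psi(Y)v=0\). Their common solutions thus form a subspace \(\Lambda\) of codimension at most \(2r-1\).

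If \(Y\in\Lambda\) had \(\rk\psi(Y)=r\), then \(\psi(S)v\subseteq\im\psi(Y)\subseteq\ker u\), contrary to the choice of \(v\). So \(\Lambda\) contains no matrix of rank \(k\). Such a subspace has codimension at least \(\max(m,n)\) \cite[Lemma~4.3]{Huang}. Hence \(\max(m,n)\le2k-1\).
\end{proof}

\begin{example}\label{ex:extension}
Let \(K/\F\) be a field extension of degree \(d\ge2\). Regard \(\Alt_3(K)\) as a \(3d\)-dimensional space of \(\F\)-linear operators on \(K^3\). It is primitive, and its nonzero members have rank \(2d\). Parametrizing it by the first column of \(X\in\M_{3d,2d}\) gives a preserver of rank \(k=2d\). This map is not a compression, and it is not standard because it sends some rank-one input to rank \(k\). As \(3d\ge k+2\), Theorem~\ref{thm:main} fails over every field that is not algebraically closed.
\end{example}

\subsection{Open questions}
\begin{enumerate}
\item \emph{Larger output rank.} For large \(n\), does the conclusion of Theorem~\ref{thm:GL} hold for all \(r\le2n-3\)? The direct sum of two copies of \(\omega_T(Xv)\) shows that it fails at \(r=2n-2\).
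\item \emph{The threshold over other fields.} Among fields with more than \(k\) elements, how large can \(\max(m,n)\) be for a preserver that is neither standard nor a compression? For even \(k\ge4\), Example~\ref{ex:extension} and Proposition~\ref{prop:fields} place the answer between \(3k/2\) and \(2k-1\).
\end{enumerate}

\end{document}
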